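\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{Main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\diff}[2]{\frac{\partial #1}{\partial #2}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Linearization of Virasoro symmetries by a weight argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Frobenius manifold, Virasoro symmetry, Central invariant, Loop equation, Lie algebra cohomology}

\begin{abstract}
Liu, Wang and Zhang proved that the Virasoro symmetries of a tau-symmetric bihamiltonian deformation of the Principal Hierarchy of a semisimple Frobenius manifold can be linearized exactly when its central invariants $c_i$ all equal $\frac1{24}$. We give a simpler proof. The obstruction to linearization is a cocycle of the Lie algebra of polynomial vector fields on the line, and above genus two it is a coboundary for weight reasons. In genus one and in genus two there remains one coefficient for each $i$, and it is a multiple of $24c_i-1$.
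\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The Witten--Kontsevich theorem \cite{Wi,Ko} identifies the partition function of topological gravity with a tau-function of the KdV hierarchy. Dubrovin and Zhang \cite{DZ01} extended this picture to semisimple Frobenius manifolds \cite{Du}. They deformed the Principal Hierarchy by asking that its Virasoro symmetries act linearly on the tau-function. This condition is expressed by the loop equation, and the result is called the Dubrovin--Zhang (DZ) hierarchy.

The construction uses a transformation that is singular in the jet variables, so the polynomiality of the result is not evident. It was established for the flows and the first Poisson bracket by Buryak, Posthuma and Shadrin \cite{BPS}, and partial results on the second bracket were obtained in \cite{HS}. Liu, Wang and Zhang settled the question by starting from a deformation that is already polynomial and studying its Virasoro symmetries. These are provided by the following theorem.

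\begin{Th}[\cite{LWZ2}]\label{vir}
Consider a tau-symmetric bihamiltonian deformation of the Principal Hierarchy of a semisimple Frobenius manifold, with tau-function $Z$. The Virasoro symmetries deform uniquely to symmetries $\p_{s_m}$, $m\ge-1$, of its tau-cover. They satisfy
\[
\p_{s_m}Z=L_mZ+O_mZ,\qquad [\p_{s_k},\p_{s_l}]=(l-k)\p_{s_{k+l}},
\]
where $L_m$ are the Virasoro operators of \cite{DZ99} and $O_m$ are differential polynomials.
\end{Th}

The $O_m$ depend on the representative of the deformation under Miura type transformations. The symmetries are called \emph{linearizable} if all $O_m$ vanish for some representative. Our purpose is to give a new proof of the main result of \cite{LWZ}.

\begin{Main}
The Virasoro symmetries of a tau-symmetric bihamiltonian deformation of the Principal Hierarchy of a semisimple Frobenius manifold are linearizable if and only if all the central invariants of the deformation equal $\frac1{24}$.
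\end{Main}

The proof in \cite{LWZ} is the only one we know; the later work \cite{BR} takes its conclusion as an input. It compares the free energy of the deformation in each genus with the solution of the loop equation, and analyses the monomials of the difference to show that it has no denominators. This analysis is made for irreducible manifolds of dimension at least two. Dimension one is treated by the Witten--Kontsevich theorem, and genus one by the formulae of \cite{DZ98} and the classification of deformations by central invariants.

We keep the genus by genus scheme of \cite{LWZ}, but we write down the required polynomial directly. The commutation relations say that the lowest term $\omega$ of the $O_m$ is a cocycle with values in differential polynomials of degree $2g-2$. Let $h$ be a vector field on the line that vanishes with derivative $1$ at each canonical coordinate. It acts on these polynomials by an operator $D_h$ whose eigenvalues are at least $g$ when $g\ge2$, whereas the Lie algebra is locally generated in weights at most $2$. It follows that for $g\ge3$ the cocycle is the coboundary of $D_h^{-1}\omega(h)$. For $g=1,2$ one coefficient has to be checked at each canonical coordinate, and quasi-triviality is needed only there. We never solve the loop equation, and we use neither irreducibility, nor the Witten--Kontsevich theorem, nor the classification theorem.

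Passing to the vector fields that vanish at given points, and then arguing by weights, is a standard method of Gelfand--Fuks cohomology \cite{Fu}. The action of vector fields on the jet space and the description of its poles are due to Dubrovin and Zhang \cite{DZ01}; see also \cite{Ge,LQWZ}. What is new here is the use of this method for the linearization problem, together with the calculation in genus two.

In Sect.\,\ref{loop} we fix the notation and recall the terms of the loop equation. Sect.\,\ref{line} contains the proof of the Main Theorem, and Sect.\,\ref{conc} some final remarks.

\section{Frobenius manifolds and the loop equation}\label{loop}

Let $M$ be a calibrated semisimple Frobenius manifold of dimension $n$ \cite{Du,DZ01}. We denote its flat metric by $\langle\,,\rangle$, its flat coordinates by $v^\alpha$, its unit by $e=\p/\p v^1$, its Euler vector field by $E$, and its skew-symmetric grading operator by $\mu$. Let $\U$ be the operator of multiplication by $E$. We work over $\mathbb C$, on a small ball where the canonical coordinates $u^1,\dots,u^n$ are pairwise distinct. The vectors $\pi_i=\p/\p u^i$ are orthogonal idempotents with $\U\pi_i=u^i\pi_i$, and $\mu$ has zero diagonal in this basis. Put $\psi_i^2=\langle\pi_i,\pi_i\rangle$. Vector fields are differentiated in flat coordinates, Greek indices are lowered with the metric, and repeated Greek and capital indices are summed.

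Write $u^{i,r}=\p_x^ru^i$ and $v^{\alpha,r}=\p_x^rv^\alpha$, and let $v^{(r)}$ be the vector with components $v^{\alpha,r}$. Let $\A_0$ be the ring of functions on the ball, and let
\[
\A=\A_0[u^{i,r}\mid r\ge1]=\bigoplus_{d\ge0}\A_d,\qquad \deg u^{i,r}=r,
\]
be the ring of differential polynomials. The \emph{order} of a function on the jet space is the largest $r$ such that it depends on some $u^{i,r}$.

The flows $\p_A=\p/\p t^A$ of the Principal Hierarchy are indexed by pairs $A=(\alpha,p)$ with $p\ge0$, and $\p_{1,0}=\p_x$. If $\theta_{\alpha,p}$ is the calibration and $\Theta_\alpha(z)=\sum_pz^p\nabla\theta_{\alpha,p}$, then
\begin{equation}\label{flows}
\sum_{p\ge0}z^p\p_{\alpha,p}v=v_x\cdot\Theta_\alpha,\qquad \p_x\Theta_\alpha=z\,v_x\cdot\Theta_\alpha,\qquad \Theta_\alpha(0)=\diff{}{v^\alpha}.
\end{equation}
In canonical coordinates the two Hamiltonian operators $P_1^{[0]},P_2^{[0]}$ have off-diagonal entries of order zero, and diagonal entries
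\begin{equation}\label{pencil}
g_a^i\p_x+\tfrac12(g_a^i)_x,\qquad g_1^i=\psi_i^{-2},\quad g_2^i=u^i\psi_i^{-2}.
\end{equation}
The tau-cover is given by $\p_A\F_0=f_A^{[0]}$ and $\p_Bf_A^{[0]}=\Omega^{[0]}_{AB}(v)$, where $\Omega^{[0]}_{A;1,0}=\theta_A$.

The Virasoro operators \cite{DZ99} have the form
\[
L_m=\ep^2a_m^{AB}\p_A\p_B+b_{m;A}^Bt^A\p_B+\ep^{-2}c_{m;AB}t^At^B+\kappa_m,\qquad m\ge-1,
\]
with constant coefficients and $\kappa_m=\frac14\delta_{m,0}\tr(\frac14-\mu^2)$. They satisfy $[L_k,L_l]=(k-l)L_{k+l}$. The Virasoro symmetries of the Principal Hierarchy are
\[
\p^{[0]}_{s_m}\F_0=\ell_m(t,f^{[0]}),\qquad \ell_m(t,f)=a_m^{AB}f_Af_B+b_{m;A}^Bt^Af_B+c_{m;AB}t^At^B.
\]
Define the derivations
\[
D_m=\p^{[0]}_{s_m}-\bigl(b_{m;A}^Bt^A+2a_m^{AB}f_A^{[0]}\bigr)\p_B,\qquad D(\la)=\sum_{m\ge-1}\frac{D_m}{\la^{m+2}}.
\]
They satisfy
\begin{equation}\label{rep}
[D_k,D_l]=(l-k)D_{k+l}.
\end{equation}
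Indeed, the difference of the two sides is a combination of the $\p_B$. It kills every $t^B$, because $D_m$ acts on $(t,f^{[0]})$ as the Hamiltonian vector field of $\ell_m$, and these fields obey the Virasoro relations.

Let $\phi_1,\dots,\phi_n$ be the gradients of a system of periods of $M$. They form a basis of solutions of the Gauss--Manin system
\begin{equation}\label{GM}
(\la-\U)\p_\la\phi=-(\tfrac12+\mu)\phi,\qquad \nabla_X\phi=-X\cdot\p_\la\phi .
\end{equation}
We choose them orthonormal for the constant pairing $\langle(\la-\U)\phi,\phi'\rangle$. With this normalization, the genus zero identities from which the loop equation is assembled read as follows.

\begin{Th}[{\cite[Sect.\,3.10]{DZ01}}]\label{DZ}
The $D_m$ act on functions on the jet space by
\begin{equation}\label{D}
D(\la)v^{(r)}=\p_x^r(\la-E)^{-1}+\sum_{a=1}^n\sum_{k=1}^r\binom rk\,\p_x^{k-1}\langle e,\phi_a\rangle\;\p_x^{r-k+1}\phi_a .
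\end{equation}
For a function $F$ on the jet space, the series
\[
T(\la)=\sum_{m\ge-1}\frac{a_m^{AB}\Omega^{[0]}_{AB}+\kappa_m}{\la^{m+2}},\qquad
R(\la;F)=\sum_{m\ge-1}\frac{a_m^{AB}(\p_AF\,\p_BF+\p_A\p_BF)}{\la^{m+2}}
\]
are given by
\begin{align}
T(\la)&=\tfrac1{16}\tr(\la-\U)^{-2}-\tfrac14\tr\bigl((\la-\U)^{-1}\mu\bigr)^2,\label{T}\\
R(\la;F)&=\frac12\sum_{a,k,l}\Bigl(\diff F{v^{\gamma,k}}\diff F{v^{\rho,l}}+\frac{\p^2F}{\p v^{\gamma,k}\p v^{\rho,l}}\Bigr)\p_x^{k+1}\phi_a^\gamma\;\p_x^{l+1}\phi_a^\rho\label{R}\\
&\quad+\frac12\sum_{a,k}\diff F{v^{\gamma,k}}\,\p_x^{k+1}\bigl(\p_\la\phi_a\cdot\p_\la\phi_a\cdot v_x\bigr)^\gamma.\notag
\end{align}
\end{Th}

The loop equation is $D(\la)\Delta F=T(\la)+\ep^2R(\la;\Delta F)$. We only need to know the poles of its terms.

By \eqref{GM} and the identity $\sum_a\phi_a\langle\phi_a,\cdot\,\rangle=(\la-\U)^{-1}$, the sums over $a$ above do not depend on the orthonormal basis, and are rational in $\la$ with poles only at the $u^i$. Fix $i$ and put $y=\la-u^i$. The residue of the first equation of \eqref{GM} at $y=0$ has image $\mathbb C\pi_i$ and trace $-\frac12$. So we may take $\phi_2,\dots,\phi_n$ holomorphic at $y=0$, and $\phi_1=y^{-1/2}(\psi_i^{-1}\pi_i+\cdots)$, where the bracket is a power series in $y$. Only $\phi_1$ contributes to the poles at $u^i$, and its most singular terms are
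\begin{equation}\label{lead}
\p_x^s\phi_1\sim\frac{(2s-1)!!}{2^s}\,(u^i_x)^s\,y^{-s-1/2}\,\psi_i^{-1}\pi_i,\qquad (-1)!!=1 .
\end{equation}

\begin{Lem}\label{poles}
The $D_m$ preserve each $\A_d$, and $D(\la)u^i=(\la-u^i)^{-1}$. Moreover:
\begin{enumerate}
\item[(i)] If $F$ has order at most $r$, then $D(\la)F$ has a pole of order at most $r+1$ at $u^i$, and the coefficient of $(\la-u^i)^{-r-1}$ is $C_r(u^i_x)^r\,\p F/\p u^{i,r}$. Here $C_r>0$ are constants, with $C_1=\frac32$, $C_2=\frac{15}4$ and $C_4=\frac{945}{16}$.
\item[(ii)] Let $r\ge1$. Modulo simple poles, and modulo products of two or more jet variables of positive degree,
\[
D(\la)v^{(r)}\equiv\Bigl(1+\frac r2\Bigr)\sum_{i=1}^n\frac{u^{i,r}\pi_i}{(\la-u^i)^2}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
The first sentence is read off from \eqref{D}, as $(\la-E)^{-1}=\sum_i\pi_i/(\la-u^i)$. By \eqref{lead}, the leading term of \eqref{D} at $u^i$ is $C_r(u^i_x)^ry^{-r-1}\pi_i$, with
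\[
C_r=r!+2^{-r}\sum_{k=1}^r\binom rk(2k-3)!!\,(2r-2k+1)!!.
\]
This gives (i), which is a lemma of \cite{DZ01}. For (ii), the terms of \eqref{D} with $k\ge2$ are products of jet variables. The first term contributes $u^{i,r}y^{-2}\pi_i$, and the term with $k=1$ contributes
$r\,\psi_iy^{-1/2}\cdot\frac12u^{i,r}y^{-3/2}\psi_i^{-1}\pi_i=\frac r2u^{i,r}y^{-2}\pi_i$.
\end{proof}

\section{Linearization of Virasoro symmetries}\label{line}

\subsection{The obstruction cocycle}

Fix a tau-symmetric bihamiltonian deformation of the Principal Hierarchy. As in \cite{LWZ}, it is a power series in $\ep^2$ with coefficients in $\A$, homogeneous when $\deg\ep=-1$. In the normal coordinates $w^\alpha$ its tau-cover is
\[
\ep\p_A\F=f_A,\qquad \ep\p_Bf_A=\Omega_{AB},\qquad w_\alpha=\Omega_{\alpha,0;1,0},
\]
where $\F=\log Z$ and $\Omega_{AB}\equiv\Omega^{[0]}_{AB}(w)$ modulo $\ep^2$. Its Hamiltonian operators are $P_a=\sum_{g\geq0}\ep^{2g}P_a^{[g]}$, with $P_a^{[g]}$ of order at most $2g+1$. Write them in the coordinates $u^i(w)$, and let $Q_a^i$ be the coefficient of $\p_x^3$ in the $(i,i)$ entry of $P_a^{[1]}$. The central invariants
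\begin{equation}\label{ci}
c_i=\frac{Q_2^i-u^iQ_1^i}{3(g_1^i)^2}
\end{equation}
are unchanged by Miura type transformations \cite{DLZ06}.

The symmetries of Theorem \ref{vir} take the form
\begin{equation}\label{sym}
\p_{s_m}\F=e^{-\F}L_me^{\F}+O_m,\qquad O_m=\sum_{g\ge1}\ep^{2g-2}O_{m;g},\quad O_{m;g}\in\A_{2g-2}.
\end{equation}
Any series $G=\sum_{g\ge1}\ep^{2g-2}G_g$ with $G_g\in\A_{2g-2}$ defines another representative, by
\begin{equation}\label{miura}
\tilde\F=\F+G,\qquad \tilde w_\alpha=w_\alpha+\ep^2\p_x\p_{\alpha,0}G.
\end{equation}

A family $\omega_m\in\A_d$, $m\ge-1$, is called a \emph{cocycle} if
\[
D_k\omega_l-D_l\omega_k=(l-k)\omega_{k+l}.
\]
By \eqref{rep}, the family $D_mG$ is a cocycle for every $G\in\A_d$. Such a cocycle is called a \emph{coboundary}.

\begin{Lem}\label{cocycle}
Suppose that $O_{m;g'}=0$ for all $m$ and all $g'<g$. Then $O_{m;g}$ is a cocycle. The transformation \eqref{miura} with $G=\ep^{2g-2}G_g$ leaves the lower terms equal to zero, and replaces $O_{m;g}$ by $O_{m;g}+D_mG_g$.
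\end{Lem}

\begin{proof}
Subtract from $\p_{s_m}$ the linearization of $\F\mapsto e^{-\F}L_me^\F$, to obtain
\[
\hat D_m=\p_{s_m}-\bigl(b_{m;A}^Bt^A+2\ep a_m^{AB}f_A\bigr)\p_B-\ep^2a_m^{AB}\p_A\p_B.
\]
We compute $\p_{s_m}w^{\alpha,r}$ by differentiating \eqref{sym}. The terms that still contain $t$ or $f$ are exactly those subtracted in $\hat D_m$, and modulo $\ep^2$ the other terms are the same as for the Principal Hierarchy. So $\hat D_m$ preserves $\A[[\ep^2]]$, and reduces to $D_m$ modulo $\ep^2$. The commutation relations of the $\p_{s_m}$ and of the $L_m$, and the substitution of \eqref{miura} into \eqref{sym}, give respectively
\[
\hat D_kO_l-\hat D_lO_k=(l-k)O_{k+l},\qquad \tilde O_m=O_m+\hat D_mG-\ep^2a_m^{AB}\p_AG\,\p_BG.
\]
The lemma follows by taking the coefficients up to $\ep^{2g-2}$.
\end{proof}

The next proposition is the main step.

\begin{Prop}\label{key}
Let $\omega_m\in\A_d$ be a cocycle. Then $\omega(\la)=\sum_m\omega_m\la^{-m-2}$ is a finite sum
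\[
\omega(\la)=\sum_{i=1}^n\sum_{k\ge-1}\frac{\omega_{i,k}}{(\la-u^i)^{k+2}},\qquad\omega_{i,k}\in\A_d.
\]
The cocycle is a coboundary in each of the following cases:
\begin{enumerate}
\item[(a)] $d\ge3$;
\item[(b)] $d=2$, and $\omega_{i,3}=0$ for all $i$;
\item[(c)] $d=0$, and $\omega_{i,0}=0$ for all $i$.
\end{enumerate}
\end{Prop}

\begin{proof}
For a polynomial $\xi=\sum_mq_m\la^{m+1}\in\A_0[\la]$ put $D_\xi=\sum_m q_mD_m$ and $\omega(\xi)=\sum_m q_m\omega_m$. Then $D_\xi$ is the sum of the residues of $\xi(\la)D(\la)$ at the points $u^i$, and it acts on $\A_0$ as $\sum_i\xi(u^i)\p/\p u^i$. The cocycle condition becomes
\begin{equation}\label{coc}
D_\xi\omega(\zeta)-D_\zeta\omega(\xi)=\omega([\xi,\zeta]),\qquad
[\xi,\zeta]=\xi\,\p_\la\zeta-\zeta\,\p_\la\xi+D_\xi\zeta-D_\zeta\xi,
\end{equation}
where in the last two terms $D$ acts on the coefficients.

Let $\Pi=\prod_i(\la-u^i)^{d+1}$. If $\Pi$ divides $\xi$, then $D_\xi$ vanishes on $\A_0$ and on $\A_d$, by Lemma \ref{poles}(i). Since $[\Pi,\Pi\zeta]=\Pi^2\p_\la\zeta$, it follows from \eqref{coc} that $\omega$ vanishes on all multiples of $\Pi^2$. Hence $\Pi^2\omega(\la)$ is a polynomial, which proves the first claim.

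For $k\ge-1$, choose by interpolation $\xi_{i,k}\in\A_0[\la]$ such that
\[
\xi_{i,k}\equiv\delta_{ij}(\la-u^i)^{k+1}\mod(\la-u^j)^{2d+3},\qquad j=1,\dots,n.
\]
Then $\omega(\xi_{i,k})=\omega_{i,k}$. Write $D_{i,k}=D_{\xi_{i,k}}$ and $h=\sum_i\xi_{i,0}$. Expanding at each $u^j$, we find that modulo $\Pi^2$
\begin{equation}\label{br}
\begin{gathered}
[h,\xi_{i,k}]\equiv\max(k,0)\,\xi_{i,k},\qquad[\xi_{i,-1},\xi_{j,-1}]\equiv0,\\
[\xi_{j,1},\xi_{i,k}]\equiv\delta_{ij}(k-1)\,\xi_{i,k+1}\quad(k\ge0).
\end{gathered}
\end{equation}
In the first relation with $k=-1$, the term $-D_{i,-1}h$ cancels the bracket of the vector fields.

In case (c) the zeros of $\Pi^2$ are double, so only the $\omega_{i,-1}$ can be nonzero. On $\A_0$ we have $D_{i,-1}=\p/\p u^i$, so the form $\sum_i\omega_{i,-1}du^i$ is closed by \eqref{coc} and \eqref{br}. If it equals $dG$, then $\omega(\la)=D(\la)G$.

Now let $d\ge2$. Since $h(u^i)=0$ and $h'(u^i)=1$, the derivation $D_h$ is $\A_0$-linear, and Lemma \ref{poles}(ii) gives $D_hv^{(r)}\equiv(1+\frac r2)v^{(r)}$ modulo products of jet variables. So $D_h$ sends a monomial of degree $d$ with $l$ factors $v^{\gamma,r}$ to $l+\frac d2$ times itself, plus monomials with more factors. Therefore
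\begin{equation}\label{inv}
D_h-k\ \text{ is invertible on }\A_d\ \text{ for }k<1+\tfrac d2.
\end{equation}
Subtracting the coboundary of $D_h^{-1}\omega(h)\in\A_d$, we may assume that $\omega(h)=0$. This preserves the hypothesis of (b), as coboundaries in degree $2$ have poles of order at most $3$. Now \eqref{coc} and \eqref{br} give
\[
D_h\omega_{i,k}=\max(k,0)\,\omega_{i,k}.
\]
By \eqref{inv}, $\omega_{i,k}=0$ for $k\le1$. The last relation of \eqref{br} then gives
\begin{equation}\label{ladder}
D_{j,1}\omega_{i,k}=\delta_{ij}(k-1)\,\omega_{i,k+1},\qquad k\ge2,
\end{equation}
so it is enough to show that $\omega_{i,2}=0$.

In case (a) this again follows from \eqref{inv}. In case (b), Lemma \ref{poles}(i) and \eqref{ladder} give
\[
\frac{15}4(u^j_x)^2\diff{\omega_{i,2}}{u^{j,2}}=D_{j,1}\omega_{i,2}=\delta_{ij}\,\omega_{i,3}=0\quad\text{for all }j.
\]
Thus $\omega_{i,2}$ is a quadratic form in the first derivatives. On such forms $D_h$ acts as $3$, while $D_h\omega_{i,2}=2\omega_{i,2}$. Hence $\omega_{i,2}=0$.
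\end{proof}

\subsection{Quasi-triviality in genus one and two}

It remains to compute the coefficients that occur in (b) and (c). We use the quasi-triviality theorem of \cite{DLZ06}, in the form that it takes for tau-symmetric deformations by \cite[Sects.\,3.7--3.9]{DZ01}. It holds for any values of the central invariants.

\begin{Th}[\cite{DLZ06,DZ01}]\label{QT}
There is a series $\Delta F=\sum_{g\ge1}\ep^{2g-2}F_g$ of functions of finite order in the jets of $v$, defined locally where $u^1_x\cdots u^n_x\ne0$, such that the substitution
\[
\F=\ep^{-2}\F_0+\Delta F,\qquad w_\alpha=v_\alpha+\ep^2\p_x\p_{\alpha,0}\Delta F
\]
carries the tau-cover and the Hamiltonian operators of the Principal Hierarchy to the deformed ones. The coefficient of $\ep^{2g}$ in $w_\alpha$ has order at most $3g$.
\end{Th}

Taking $\alpha=1$, we see that $\p_x^2F_g$ has order at most $3g$. So $F_g$ has order at most $3g-2$.

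\begin{Lem}\label{symbol}
We have
\[
\diff{F_1}{u^{i,1}}=\frac{c_i}{u^i_x},\qquad\diff{F_2}{u^{i,4}}=\frac{c_i^2}{2\psi_i^2(u^i_x)^2}.
\]
\end{Lem}

\begin{proof}
Let $J=1+\ep^2J_1+\ep^4J_2+\cdots$ be the matrix differential operator that linearizes the map $u(v)\mapsto u(w)$, so that $P_a=JP_a^{[0]}J^*$. For $g=1,2$ the operator $J_g$ has order at most $3g$. Since $\p_{\alpha,0}u^i=(\p u^i/\p v^\alpha)u^i_x$, its coefficient of $\p_x^{3g}$ is a diagonal matrix, with $i$-th entry
\[
j_g=\psi_i^{-2}\,\p F_g/\p u^{i,3g-2}.
\]

The $\ep^2$ term of $JP_a^{[0]}J^*$ is $X-X^*$ with $X=J_1P_a^{[0]}$. It differs from $P_a^{[1]}$ by an operator of order at most one. Let $q$ be the coefficient of $\p_x^2$ in the $(i,i)$ entry of $J_1$. By \eqref{pencil}, the $(i,i)$ entry of $X$ is
$j_1g_a^i\p_x^4+\bigl(\frac72j_1(g_a^i)_x+qg_a^i\bigr)\p_x^3+\cdots$. Therefore
\[
Q_a^i=3j_1(g_a^i)_x+\bigl(2q-4(j_1)_x\bigr)g_a^i .
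\]
Since $g_2^i=u^ig_1^i$, formula \eqref{ci} gives $c_i=\psi_i^2j_1u^i_x$. This is the first claim.

The $\ep^4$ term of $P_1$ has order at most $5$. In the $\ep^4$ term of $JP_1^{[0]}J^*$, the coefficient of $\p_x^7$ in the $(i,i)$ entry is $(2j_2-j_1^2)g_1^i$. Hence $j_2=\frac12j_1^2$, which is the second claim.
\end{proof}

\begin{Lem}\label{defect}
Expressed in the jets of $v$, the $O_m$ satisfy
\begin{equation}\label{O}
\sum_{m\ge-1}\frac{O_m}{\la^{m+2}}=D(\la)\Delta F-T(\la)-\ep^2R(\la;\Delta F).
\end{equation}
\end{Lem}

\begin{proof}
By Theorem \ref{QT}, $\p^{[0]}_{s_m}$ is also a symmetry of the deformed tau-cover. Substituting $\F=\ep^{-2}\F_0+\Delta F$ shows that it satisfies \eqref{sym} with $O_m$ replaced by the coefficient $O_m'$ of $\la^{-m-2}$ on the right of \eqref{O}. Thus $Y=\p_{s_m}-\p^{[0]}_{s_m}$ is a symmetry with $Y\F=K_m:=O_m-O_m'$.

Suppose that $K_m$ is not constant, and let $K$ be its first nonconstant coefficient in $\ep$. The lowest term of the identity $Y\Omega_{A;1,0}=\ep^2\p_A\p_xK_m$ reads
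\[
\p_A\p_xK=\langle\nabla\theta_A,W\rangle,
\]
where the vector $W$ is the corresponding coefficient of $Yw$ and does not depend on $A$. On the other hand, $\p_xK$ has some order $r\ge1$. By \eqref{flows},
$\sum_pz^p\p_{\alpha,p}\p_xK=\langle\Theta_\alpha(z),S(z)\rangle$, where $S$ is a polynomial in $z$, independent of $\alpha$, with leading term
\[
z^r\sum_i(u^i_x)^{r+1}\diff{(\p_xK)}{u^{i,r}}\nabla u^i\ne0 .
\]
The $\Theta_\alpha(0)$ form a basis, so $S(z)=W$. This is a contradiction.

Hence the $K_m$ are constants. Both families of symmetries obey the Virasoro relations, and adding a constant to $\F$ commutes with them. So $(l-k)K_{k+l}=0$ for all $k,l\ge-1$, and every $K_m$ vanishes.
\end{proof}

\begin{Prop}\label{low}
For the cocycle $\omega_m=O_{m;1}$ we have $\omega_{i,0}=\frac1{16}(24c_i-1)$. If all $O_{m;1}$ vanish, then for the cocycle $\omega_m=O_{m;2}$ we have $\omega_{i,3}=0$.
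\end{Prop}

\begin{proof}
Put $y=\la-u^i$. In genus one, \eqref{O} gives $\omega(\la)=D(\la)F_1-T(\la)$. The second trace in \eqref{T} has only simple poles, since $\mu$ has zero diagonal. By Lemmas \ref{poles}(i) and \ref{symbol}, the coefficient of $y^{-2}$ is $\frac32c_i-\frac1{16}$.

If all $O_{m;1}$ vanish, then $c_i=\frac1{24}$, and in genus two \eqref{O} gives $\omega(\la)=D(\la)F_2-R(\la;F_1)$. We compute the coefficient of $y^{-5}$ from Lemma \ref{symbol} and \eqref{lead}, omitting the common factor $\psi_i^{-2}(u^i_x)^2$.
\begin{itemize}
\item By Lemma \ref{poles}(i), $D(\la)F_2$ contributes $\frac{945}{16}\cdot\frac12c_i^2$.
\item In the first sum of \eqref{R} only $k=l=1$ matters, and it contributes $\frac12\bigl(\frac34\bigr)^2(c_i^2-c_i)$.
\item In the second sum only $k=1$ matters. We have $\p_\la\phi_1\cdot\p_\la\phi_1\cdot v_x\sim\frac14\psi_i^{-2}u^i_xy^{-3}\pi_i$ and $\p_x^2y^{-3}\sim12(u^i_x)^2y^{-5}$, so it contributes $\frac12\cdot\frac14\cdot12\,c_i$.
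\end{itemize}
The total is
\[
\frac{945}{32}c_i^2-\frac9{32}(c_i^2-c_i)-\frac32c_i=\frac{39}{32}\,c_i\,(24c_i-1)=0.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

Suppose that all $O_m$ vanish for some representative. Proposition \ref{low}, applied to that representative, gives $c_i=\frac1{24}$ for all $i$.

Conversely, suppose that $c_i=\frac1{24}$ for all $i$, and that $O_{m;g'}=0$ for all $m$ and all $g'<g$. By Lemma \ref{cocycle}, $O_{m;g}$ is a cocycle with values in $\A_{2g-2}$. It is a coboundary by Proposition \ref{key}: case (a) applies if $g\ge3$, and by Proposition \ref{low} cases (b) and (c) apply if $g=2$ and $g=1$. Write $O_{m;g}=-D_mG_g$ with $G_g\in\A_{2g-2}$. By Lemma \ref{cocycle}, the transformation \eqref{miura} with $G=\ep^{2g-2}G_g$ removes $O_{m;g}$, and it does not change the central invariants. The composition of these transformations for $g=1,2,\dots$ converges $\ep$-adically to a Miura type transformation after which $\p_{s_m}Z=L_mZ$ for all $m\ge-1$. \qed

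\section{Conclusion}\label{conc}

Once the $O_m$ vanish, \eqref{O} says that $\Delta F$ solves the loop equation, so the deformation is the DZ hierarchy. Tau-symmetric deformations with central invariants $\frac1{24}$ are provided by \cite{CPS,DLZ18}. As in \cite{LWZ}, it follows that both Poisson brackets of the DZ hierarchy are polynomial.

The separate treatment of genus two reflects a real exception. For the one-dimensional Frobenius manifold,
\[
\omega(\la)=\frac{v_{xx}}{(\la-v)^4}+\frac{15}4\,\frac{v_x^2}{(\la-v)^5}
\]
is a cocycle in degree $2$, and its poles are too high for it to be a coboundary. For irreducible $M$ with $n\ge2$, the polynomiality criterion of \cite[Proposition 3.5]{LWZ} does not single out this degree. Its proof relies on the simple poles of $D(\la)u^{i,r}$ at the points $u^j$ with $j\ne i$. Such poles can be cancelled by a power of $\psi_i$; for instance,
\[
D(\la)\frac{u^i_x}{\psi_i}=\frac{3}{2(\la-u^i)^2}\,\frac{u^i_x}{\psi_i}.
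\]
For this reason we have not been able to confirm that criterion in degree $2$. Proposition \ref{low} settles genus two for every $n$ without it.

\end{document}
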